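\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cKo}{\cK_o}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}[1]{\operatorname{int}(#1)}
\newcommand{\setcond}[2]{\left\{#1 \,:\, #2\right\}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

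\title{\textsc{Sharp stability in van der Corput's inequality and the dimension of collisions in multiple lattice tilings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An origin-symmetric convex body $C\subseteq\R^d$ with $2m-1$ interior lattice points satisfies $\vol(C)\le m2^d$. Averkov proved that, for $m\ge2$, equality forces $C$ to be a cylinder. We show that $C$ differs from a cylinder of the same height by a set of volume at most $m2^d-\vol(C)$, provided that $2^{-d}\vol(C)>\min\{m-1,\lfloor(2m+2)/3\rfloor\}$. The estimate is optimal for all $d,m\ge2$, and its range is optimal for all $m\ge3$. Without the hypothesis, it holds with the optimal factor $4$. We also determine the best volume bound when the interior lattice points span a space of given dimension, and decide when it is attained. Consequences include a sharp gap theorem for the number of collisions in a multiple lattice tiling.
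\end{abstract}

\section{Introduction}

Let $\cK^d$ be the family of \emph{convex bodies} in $\R^d$, that is, of compact convex sets with non-empty interior, and let $\cKo^d$ consist of those that are symmetric about the origin. Elements of $\Z^d$ are called \emph{lattice points} or \emph{lattice vectors}. For $m\in\N$, we write $\cKo^d(2m-1)$ for the family of bodies in $\cKo^d$ with exactly $2m-1$ interior lattice points. Background on the geometry of numbers can be found in \cite{Cas,GL}.

\emph{Van der Corput's inequality} \cite[\S7.2]{GL} states that
\begin{equation}\label{vdc}
\vol(C)\le m2^d\qquad\text{for all } C\in\cKo^d(2m-1).
\end{equation}
We call $C$ a \emph{maximizer} if equality holds, and we call
\[
\delta(C):=1-\frac{\vol(C)}{m2^d}
\]
the \emph{deficit} of $C$. For $m=1$, inequality \eqref{vdc} is Minkowski's convex body theorem. Its maximizers, the \emph{extremal} bodies, are those $C$ for which the lattice translates of $\frac12C$ tile the space.

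The maximizers for $m\ge2$ were determined by Averkov \cite{Ave}. Given $B\in\cKo^{d-r}$ and $D\in\cKo^r$, a \emph{$D$-lifting} of $B$ is a body
\begin{equation}\label{lifting}
\phi\bigl(\setcond{(y,x)}{y\in B,\ x\in a(y)+D}\bigr),
\end{equation}
where $a:\R^{d-r}\to\R^r$ is linear and $\phi\in\operatorname{GL}_d(\Z)$. For $r=d$, the base $B$ is a point, which we regard as extremal. A $[-m,m]$-lifting is called a \emph{cylindrical $m$-lifting}. Averkov's theorem \cite[Thm.~1]{Ave} says that, for $d,m\ge2$, the maximizers in $\cKo^d(2m-1)$ are the cylindrical $m$-liftings of extremal bodies.

Other work around \eqref{vdc} includes a discrete version with its equality case \cite{GH}, a Fourier-analytic treatment \cite{MR}, and bounds involving successive minima \cite{FL,WX}. We do not know of an earlier description of the bodies that come close to equality. Our main result gives such a description, with optimal constants that depend neither on $d$ nor on $m$. We write $\sd$ for the symmetric difference and put
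\[
\tau(m):=\min\left\{m-1,\floor{\frac{2m+2}{3}}\right\}.
\]

\begin{theorem}\label{thm:main}
Let $d,m\ge2$ and $C\in\cKo^d(2m-1)$.
\begin{enumerate}[(a)]
\item If $\vol(C)>\tau(m)2^d$, then there are $B\in\cKo^{d-1}(1)$ with $\delta(B)\le2\delta(C)$ and a cylindrical $m$-lifting $E$ of $B$ such that
\begin{equation}\label{stab}
\vol(C\sd E)\le m2^d-\vol(C).
\end{equation}
\item With no assumption on the volume,
\[
\inf_E\vol(C\sd E)\le4\bigl(m2^d-\vol(C)\bigr),
\]
where $E$ ranges over the cylindrical $m$-liftings of bodies in $\cKo^{d-1}(1)$.
\item These estimates are optimal in every dimension $d\ge2$. For no $m$ can the right-hand side of \eqref{stab} be multiplied by a factor less than $1$. For every $m\ge3$, there is a body $C$ with $\vol(C)=\tau(m)2^d$ for which no cylindrical $m$-lifting satisfies \eqref{stab}. The factor $4$ in (b) is attained for $m=5$.
\end{enumerate}
\end{theorem}

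For $\delta(C)=0$, part (a) says that $C=E$ and that $B$ is extremal, which is Averkov's theorem. Its proof does not rely on that theorem.

In general, the base $B$ is only nearly extremal. To measure the distance to the maximizers themselves, let
\begin{align*}
\dist(C)&:=\inf\setcond{\frac{\vol(C\sd E)}{m2^d}}{E\text{ is a maximizer in }\cKo^d(2m-1)},\\
\omega_{d,m}(t)&:=\sup\setcond{\dist(C)}{C\in\cKo^d(2m-1),\ \delta(C)\le t}.
\end{align*}
The modulus $\omega_{d,m}$ turns out to be essentially independent of $m\ge2$: it is that of Minkowski's theorem in one dimension less.

\begin{theorem}\label{thm:modulus}
The following hold.
\begin{enumerate}[(a)]
\item For $d,m\ge2$ and $0<t<\frac15$,
\[
\min\{\omega_{d-1,1}(t),\tfrac45\}\le\omega_{d,m}(t)\le t+\omega_{d-1,1}(2t).
\]
\item For each $n\in\N$ there are $c_n,\alpha_n>0$ such that, for $0<t\le\frac12$,
\[
2^{-n-2}\,t^{1/n}\le\omega_{n,1}(t)\le c_nt^{\alpha_n}.
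\]
One can take $\alpha_1=1$ and $\alpha_2=\frac12$.
\end{enumerate}
\end{theorem}

Thus $\dist(C)$ obeys a H\"older estimate in every dimension, uniformly in $m$. The optimal exponent is $1$ for $d=2$ and $\frac12$ for $d=3$. For $d\ge3$, no linear estimate like \eqref{stab} can hold with an extremal base. For $d\ge4$ the exponent is at most $\frac1{d-1}$, and we have not been able to decide whether this value is admissible.

The next result takes the dimension of the set of interior lattice points into account. Its equality cases involve the polygons
\begin{align*}
D_3(p,q)&:=\conv\{\pm(p,q),\ \pm(2-p,2-q),\ \pm(2-p,-2-q)\},\\
D_4(t)&:=\setcond{x\in\R^2}{|x_1|\le2,\ |tx_1+x_2|\le2-t,\ |(1-t)x_1+x_2|\le2-t},\\
D_5&:=[-2,2]^2,
\end{align*}
where $1<p\le2-|q|$ and $0\le t\le\frac12$.

\begin{theorem}\label{thm:rank}
Let $d,m\ge2$, $C\in\cKo^d(2m-1)$ and $r:=\dim(\intr{C}\cap\Z^d)$.
\begin{enumerate}[(a)]
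\item One has
\begin{equation}\label{rank}
\vol(C)\le(m-r+1)2^d.
\end{equation}
For all $d,m,r$ with $1\le r\le\min\{d,m-1\}$, this bound is the supremum of the volume.
\item For $r=2$, equality holds if and only if $m\in\{3,4,5\}$ and $C$ is a $D$-lifting of an extremal body, with $D=D_3(p,q)$, $D=D_4(t)$ or $D=D_5$, respectively.
\item For $r\ge3$, equality holds if and only if $m=r+1$ and the lattice translates of $\frac12C$ can be partitioned into two tilings. Such bodies exist for all $3\le r\le d$, and they are linear images of extremal bodies.
\end{enumerate}
\end{theorem}

For $r=2$, inequality \eqref{rank} is \cite[Thm.~10(b)]{Ave}. The general inequality is a short application of Uhrin's difference-set method \cite{Uhr}, and most of the work goes into the equality case. In contrast to (b), part (c) does not give an explicit list; Remark~\ref{rem:four} describes an obstacle.

We turn to multiple tilings. For $K\in\cK^d$, let $\cT(K):=\setcond{K+z}{z\in\Z^d}$. This family is a \emph{$k$-fold tiling} if every point outside the boundaries of its members lies in exactly $k$ members. Following \cite{Ave}, a non-zero lattice vector $z$ is a \emph{collision vector} if $K$ and $K+z$ have a common interior point. By \cite[Cor.~2]{Ave}, a $k$-fold tiling with $2N$ collision vectors has $N\ge k-1$, and equality for $k\ge2$ characterizes cylinders. We determine the next possible value of $N$.

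\begin{corollary}\label{cor:gap}
Let $d,k\ge2$ and let $\cT(K)$, with $K\in\cK^d$, be a $k$-fold tiling with $2N$ collision vectors. Then either $N=k-1$ and a translate of $2K$ is a cylindrical $k$-lifting of an extremal body, or
\[
N\ge\max\left\{k,\ceil{\frac{3k}2}-2\right\}.
\]
The last bound is attained for all $d,k\ge2$.
\end{corollary}

A multiple tiling $\cT(K)$ is a \emph{replication} if the translates of $K$ by some sublattice of $\Z^d$ form a one-fold tiling. Averkov asked for the largest $N^\ast$ such that all multiple tilings $\cT(K)$ with at most $2N^\ast$ collision vectors are replications, and he showed $2\le N^\ast\le9$. We narrow this range from both sides. The exact value remains open.

\begin{corollary}\label{cor:rep}
One has $3\le N^\ast\le6$.
\end{corollary}

Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:main} proves \eqref{rank} and Theorem~\ref{thm:main}, and Section~\ref{sec:modulus} proves Theorem~\ref{thm:modulus}. The proofs of Theorem~\ref{thm:rank} and of the two corollaries are in Section~\ref{sec:rank}.

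\section{Preliminaries}\label{sec:prelim}

We denote the origin by $o$, the standard basis by $e_1,\dots,e_d$, and the cardinality of $X$ by $|X|$. The dimension of a set is that of its affine hull. Lines parallel to $e_d$ are called \emph{vertical}, and $\pi:\R^d\to\R^{d-1}$ is the projection along them. For $K\in\cK^d$ and $y\in\pi(K)$, let
\[
I_K(y):=\setcond{t\in\R}{(y,t)\in K},\qquad f_K(y):=\text{length of }I_K(y).
\]
The function $f_K$ is concave and upper semicontinuous on $\pi(K)$. We extend it by zero outside $\pi(K)$.

Put $\mult(X,x):=|X\cap(x+\Z^d)|$. The family $\cT(K)$ is a \emph{$k$-fold packing} if $\mult(\intr K,x)\le k$ for all $x$. It is a $k$-fold tiling if and only if, in addition, $\mult(K,x)\ge k$ for all $x$. When $K$ is fixed, $Z$ denotes the set of its collision vectors and
\[
A_x:=\intr K\cap(x+\Z^d).
\]
For $K\in\cKo^d$ we have $Z=\intr{2K}\cap\Z^d\setminus\{o\}$. As in \cite{Uhr,Ave}, we start from the relations
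\begin{equation}\label{basic}
\vol(K)=\int_{[0,1]^d}|A_x|\,\mathrm dx,\qquad A_x-A_x\subseteq Z\cup\{o\}.
\end{equation}
In a $k$-fold tiling, we call $A_x$ \emph{full} if $|A_x|=k$. Almost every $A_x$ is full. Hence every collision vector is a difference of two points of a full set.

Besides the Brunn--Minkowski inequality with its equality case \cite[Ch.~8]{Gru}, we use the following facts.

\begin{enumerate}[(F1)]
\item Non-empty finite sets $X,Y\subseteq\R^d$ satisfy $|X-Y|\ge|X|+|Y|-1$. If $\dim(X)\ge2$, then $|X-X|\ge3|X|-3$. The latter is the planar case of the inequality of Freiman, Heppes and Uhrin \cite{FHU}, applied to a generic projection of $X$.
\item The translates of $K\in\cK^d$ by a lattice $\Lambda$ of rank $d$ form a $k$-fold tiling if and only if they form a $k$-fold packing and $\vol(K)=k\det(\Lambda)$; see \cite[Thm.~9]{Ave}.
\item If $\cT(K)$ is a $k$-fold tiling, then $K$ is a centrally symmetric polytope. Indeed, the $d$-dimensional intersections of $k$ distinct members form a locally finite one-fold tiling by convex bodies. They are therefore polytopes, and $K$ is a finite union of them. The symmetry is due to Gravin, Robins and Shiryaev \cite[Thm.~1.1]{GRS}.
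\item A convex body that tiles $\R^d$ by translations also admits a lattice tiling (Venkov, McMullen). For $d=2$, it is a parallelogram or a hexagon. See \cite[\S32.2]{Gru}.
\end{enumerate}

\section{Difference sets and the proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:off}
Let $W$ be a linear subspace of $\R^d$, and let $X$ be a finite set that is not contained in a translate of $W$. Then $X-X$ contains at least $|X|-1$ pairs $\pm z$ outside $W$.
\end{lemma}
\begin{proof}
Choose a linear function $\ell$ that vanishes on $W$ and is not constant on $X$. Let $X'$ be the set of its minimizers in $X$, and let $X'':=X\setminus X'$. Then $\ell$ is positive on $X''-X'$, and $|X''-X'|\ge|X|-1$ by (F1).
\end{proof}

\begin{lemma}\label{lem:rank}
Let $C,m,r$ be as in Theorem~\ref{thm:rank}. Then $\cT(\frac12C)$ is an $(m-r+1)$-fold packing. In particular, \eqref{rank} holds.
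\end{lemma}
\begin{proof}
For $K=\frac12C$, the set $Z$ consists of $m-1$ pairs, so $r\le m-1$. It suffices to consider sets $A_x$ with at least two points. Extend a non-zero $z_1\in A_x-A_x$ to linearly independent vectors $z_1,\dots,z_r\in Z$. The span of $z_2,\dots,z_r$ contains at least $r-1$ pairs of $Z$. By Lemma~\ref{lem:off}, at least $|A_x|-1$ pairs lie outside it. Thus $m-1\ge r+|A_x|-2$. The volume bound follows from \eqref{basic}.
\end{proof}

For the optimality assertions we need a lower bound on the distance to a cylinder. The \emph{axis} of a cylindrical lifting \eqref{lifting} is the vector $v=\phi(e_d)$. A translate of the segment $[o,\lambda v]$, with $\lambda\ge0$, has \emph{lattice length} $\lambda$.

\begin{lemma}\label{lem:chords}
Let $E$ be a cylindrical $m$-lifting. If all chords of $C\in\cK^d$ parallel to the axis of $E$ have lattice length at most $m$, then $\vol(C\sd E)\ge\vol(C)$.
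\end{lemma}
\begin{proof}
The chords of $E$ in this direction have lattice length $2m$. Hence $2\vol(C\cap E)\le\vol(E)$.
\end{proof}

\begin{lemma}\label{lem:G}
For $k\ge3$, let
\[
G_k:=\setcond{x\in\R^2}{|x_1|\le2,\ |kx_1+2x_2|\le k}.
\]
Then $\cT(\frac12G_k)$ is a $k$-fold tiling with $\ceil{3k/2}-2$ pairs of collision vectors.
\end{lemma}
\begin{proof}
Let $K=\frac12G_k$ and $0<y<1$. The intervals $I_K(y)$ and $I_K(y-1)=I_K(y)+\frac k2$ have length $\frac k2$ and together form an interval of length $k$. So $\cT(K)$ is a $k$-fold tiling. The interior of $G_k$ has $2\ceil{k/2}-1$ lattice points with $x_1=0$, and $k-1$ on each of the lines $x_1=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tau=\tau(m)$ and $s:=m-\tau\ge1$. The definition of $\tau$ gives
\begin{equation}\label{tau}
\tfrac12m\le\tau\le\tfrac45m .
\end{equation}

(a): Let $K:=\frac12C$, $V:=\vol(K)$. Since $V>\tau$, some set $A_x$ has at least $\tau+1$ points. This set is collinear. Otherwise, Lemma~\ref{lem:rank} would give $|A_x|\le m-1$, and (F1) would give $3|A_x|-3\le2m-1$, so that $|A_x|\le\tau$.

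After a unimodular change of coordinates, this set lies on a vertical line. Then $Z$ contains at least $\tau$ vertical pairs, and hence at most $s-1$ other pairs. By Lemma~\ref{lem:off},
\begin{equation}\label{vertical}
\text{every set $A_x$ with more than $s$ points lies on a vertical line.}
\end{equation}
The function $f:=f_K$ is even and concave on $\pi(K)$, so it is maximal at $o$. Thus $f(o)>\tau\ge s$. Also $f(o)\le m$, because otherwise $\intr C$ would contain $2m+1$ multiples of $e_d$. Define
\[
B':=\setcond{y\in\pi(K)}{f(y)\ge s}\in\cKo^{d-1},\qquad\beta:=\vol(B').
\]
Concavity and $f(o)>s$ show that $f>s$ on $\intr{B'}$.

We claim that
\begin{equation}\label{alone}
y\in\intr{B'},\ z\in\Z^{d-1}\setminus\{o\}\quad\Longrightarrow\quad y+z\notin\intr{\pi(K)}.
\end{equation}
If this fails, choose $x\in\intr K$ above $y+z$. As $f(y)>s$, the set $A_x$ contains at least $s$ points above $y$. It also contains $x$, contradicting \eqref{vertical}. In particular, $\cT(B')$ is a one-fold packing, and $B:=2B'$ belongs to $\cKo^{d-1}(1)$.

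Next we estimate $\mu:=\vol(K\setminus(B'\times\R))$, which equals
\[
\int_{[0,1]^{d-1}}\ \sum_{z\in\Z^{d-1},\ y+z\notin B'}f(y+z)\ \mathrm dy .
\]
We may ignore the null set of those $y$ for which $y+\Z^{d-1}$ meets the boundary of $B'$ or of $\pi(K)$. The points $y\in[0,1]^{d-1}$ that lie in $B'+\Z^{d-1}$ form a set of measure $\beta$, and the integrand vanishes there by \eqref{alone}. For any other $y$, all chords above $y+\Z^{d-1}$ are shorter than $s$. Then \eqref{vertical} gives $|A_{(y,t)}|\le s$ for every $t$, and integration over $t\in[0,1]$ gives $\sum_zf(y+z)\le s$. Therefore
\begin{equation}\label{outside}
\mu\le s(1-\beta).
\end{equation}

We now enclose $K$ in a slab, as in \cite[Lemma~13]{Ave}. A supporting hyperplane of $K$ at $\frac12f(o)e_d$ has an equation $t=a(y)+\frac12f(o)$ with $a$ linear. By symmetry and $f(o)\le m$, every $(y,t)\in K$ satisfies $|t-a(y)|\le\frac m2$. Let
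\[
E':=\setcond{(y,t)}{y\in B',\ |t-a(y)|\le\tfrac m2}.
\]
Then $E:=2E'$ is a cylindrical $m$-lifting of $B$, and
\[
\vol(K\setminus E')=\mu,\qquad\vol(E'\setminus K)=m\beta-V+\mu .
\]
From \eqref{outside} and $2s\le m$ we obtain
\[
\vol(K\sd E')\le m\beta-V+2s(1-\beta)\le m-V,
\]
which is \eqref{stab}. Finally, $\vol(E'\setminus K)\ge0$ and \eqref{outside} give $\tau(1-\beta)\le m-V$. Hence $\delta(B)=1-\beta\le\frac m\tau\delta(C)\le2\delta(C)$.

(b): By (a), we may assume $\vol(C)\le\tau2^d$. Then \eqref{tau} gives $\vol(C)\le4(m2^d-\vol(C))$, and it suffices to let the volume of the base of $E$ tend to zero.

(c): First let $C=[-1,1]^{d-1}\times[-m+\eps,m-\eps]$ with $0<\eps<1$. This body satisfies the hypothesis of (a), and $m2^d-\vol(C)=\eps2^d$. If the axis of $E$ is not vertical, Lemma~\ref{lem:chords} gives $\vol(C\sd E)\ge\vol(C)\ge\eps2^d$. If it is vertical, each vertical line meeting $C$ meets $C\sd E$ in measure at least $2\eps$. So $\vol(C\sd E)\ge\eps2^d$ in both cases.

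Next let $m\ge4$. If $3\nmid m$, then $\ceil{3\tau/2}-1=m$, and we put $D:=G_\tau$. If $m=3n$, then $\tau=2n$, and we let $D$ be the hexagon with vertices $\pm(0,n+\frac12)$ and $(\pm2,\pm(n-\frac12))$. This hexagon has $(2n+1)+2(2n-1)=2m-1$ interior lattice points. In both cases $C:=[-1,1]^{d-2}\times D$ lies in $\cKo^d(2m-1)$ and has volume $\tau2^d$. Its vertical chords have length at most $\tau+1\le m$, and its chords in other lattice directions have lattice length at most $4\le m$. By Lemma~\ref{lem:chords}, every cylindrical $m$-lifting $E$ satisfies
\[
\vol(C\sd E)\ge\tau2^d=\frac{\tau}{m-\tau}\bigl(m2^d-\vol(C)\bigr).
\]
The factor $\tau/(m-\tau)$ exceeds $1$, and it equals $4$ for $m=5$.

For $m=3$, use the same product with $D=\setcond{x\in\R^2}{|x_1|+|x_2|\le2}$. Then $\vol(C)=2\cdot2^d$. In each lattice direction, almost all chords of $C$ have lattice length less than $4$, so $\vol(C\cap E)<\frac23\vol(E)$. It follows that
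\[
\vol(C\sd E)>\vol(C)-\tfrac12\vol(C\cap E)\ge2^d=m2^d-\vol(C).\qedhere
\]
\end{proof}

\section{Nearly extremal bodies and the proof of Theorem~\ref{thm:modulus}}\label{sec:modulus}

We will perturb the inequalities that define a polytope. Suppose that $P,P'\in\cKo^n$ lie in $[-R,R]^n$ and that their gauge functions differ by at most $\eps\|x\|_\infty$ at every $x$. Then each body contains the other one scaled by $(1+\eps R)^{-1}$, and so
\begin{equation}\label{lip}
\vol(P\sd P')\le2nR(2R)^n\eps .
\end{equation}

Let $w_1,w_2,w_3\in\R^2$ have sum $o$ and generate a lattice $\Lambda$ of rank two. Indices are taken modulo $3$. For $s\in[0,1]^3$, define linear functions $\ell_i$ by
\[
\ell_i(w_i)=1,\qquad\ell_i(w_{i+1})=-s_i,\qquad\ell_i(w_{i+2})=s_i-1,
\]
and put
\begin{align*}
H(s)&:=\setcond{x\in\R^2}{|\ell_i(x)|\le1\text{ for }i=1,2,3},\\
\rho(s)&:=s_1s_2s_3-(1-s_1)(1-s_2)(1-s_3).
\end{align*}

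\begin{lemma}\label{lem:hex}
The bodies $H(s)$ are uniformly bounded and have no non-zero interior point in $\Lambda$. They satisfy
\[
\vol(H(s))\le(4-\rho(s)^2)\det(\Lambda),
\]
with equality if $s\in(0,1)^3$ and $\rho(s)=0$.
\end{lemma}
\begin{proof}
Up to sign, each point of $\R^2$ has the form $x=\lambda w_i-\lambda'w_{i+1}$ with $\lambda,\lambda'\ge0$. Here $\lambda\le\ell_i(x)$ and $\lambda'\le-\ell_{i+1}(x)$, which proves the first assertion.

By continuity, we may assume $s\in(0,1)^3$. Let $q_i:=1-s_i+s_is_{i+1}\in(0,1)$. The hexagon $H(s)$ consists of the three quadrilaterals with vertices
\[
o,\qquad w_i,\qquad\frac{(1-s_i)w_i-s_{i+1}w_{i+1}}{q_i},\qquad-w_{i+1}
\]
and their negatives. Consequently,
\[
\frac{\vol(H(s))}{\det(\Lambda)}=\sum_{i=1}^3\frac{1-s_i+s_{i+1}}{q_i}=4-\frac{\rho(s)^2}{q_1q_2q_3}.
\]
The last equality is checked by clearing denominators. It is the identity behind Routh's theorem on three cevians of a triangle.
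\end{proof}

\begin{lemma}\label{lem:plane}
There is a constant $c$ with $\dist(B)\le c\sqrt{\delta(B)}$ for all $B\in\cKo^2(1)$.
\end{lemma}
\begin{proof}
Take an $o$-symmetric square containing $B$. For each non-zero lattice point of the square, intersect it with an $o$-symmetric strip that contains $B$ and does not have this point in its interior. This gives a polygon in $\cKo^2(1)$ containing $B$. Now move each pair of opposite edges outwards, in turn, until these edges have lattice points in their relative interiors or disappear. The polygon stays bounded by Minkowski's theorem. We obtain $P\in\cKo^2(1)$ with $B\subseteq P$ and with a lattice point in the relative interior of every edge. Since $\vol(P\setminus B)\le4\delta(B)$ and $\delta(P)\le\delta(B)$, it suffices to treat $P$.

Choose such lattice points $\pm w_i$, one pair for each pair of edges. For $i\ne j$, the triangle $\conv\{o,w_i,w_j\}$ has no lattice points besides its vertices, so $w_i,w_j$ is a basis of $\Z^2$. We may assume $w_1=e_1$ and $w_2=e_2$. There is then at most one further pair, and after changing signs we may take it to be $\pm w_3$ with $w_3=-e_1-e_2$.

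If there are two pairs, then
\[
P=\setcond{x}{|x_1+ax_2|\le1,\ |bx_1+x_2|\le1}
\]
with, say, $|a|\le|b|<1$. From $\vol(P)=4/(1-ab)\le4$ we get $ab\le0$ and $\delta(P)=|ab|/(1+|ab|)\ge a^2/2$. Replacing $a$ by $0$ gives an extremal parallelogram. Both parallelograms lie in $[-2,2]^2$, and \eqref{lip} gives the assertion.

If there are three pairs, then $P=H(s)$ with $s\in(0,1)^3$, and $\rho(s)^2\le4\delta(P)$ by Lemma~\ref{lem:hex}. The derivative of $\rho$ along $(1,1,1)$ is
\[
\sum_{i<j}\bigl(s_is_j+(1-s_i)(1-s_j)\bigr).
\]
This is at least $1$ on $[0,1]^3$, since it is affine in each variable and at least $1$ at the vertices. The line $s+\R(1,1,1)$ enters the cube at a point with $\rho<0$ and leaves it at a point with $\rho>0$. Hence it contains $s'\in(0,1)^3$ with $\rho(s')=0$ and $\|s-s'\|_\infty\le|\rho(s)|$. The hexagon $H(s')$ is extremal, and \eqref{lip} applies again.
\end{proof}

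\begin{lemma}\label{lem:holder}
For each $n$ there are $c,\alpha>0$ with $\dist(B)\le c\,\delta(B)^\alpha$ for all $B\in\cKo^n(1)$ that satisfy $\delta(B)\le\frac12$.
\end{lemma}
\begin{proof}
The successive minima of $B$ are at least $1$. By Minkowski's second theorem their product is at most $2$, so the last one satisfies $\lambda_n\le2$. The body $n\lambda_nB$ contains a basis of $\Z^n$; see \cite[Ch.~V, Lemma~8]{Cas}. We may thus assume that $\frac1{2n}e_i\in B$ for all $i$. As $\vol(B)\le2^n$, it follows that $B\subseteq[-R,R]^n$ for some $R\in\N$ depending only on $n$.

Let $S:=\Z^n\cap[-R,R]^n\setminus\{o\}$. Let $U$ be the polytope of all tuples $u=(u_z)_{z\in S}$ with $u_z\in[-2n,2n]^n$ and $\langle u_z,z\rangle\ge1$. For $u\in U$, the polytope
\[
P(u):=\setcond{x\in[-R,R]^n}{|\langle u_z,x\rangle|\le1\text{ for all }z\in S}
\]
belongs to $\cKo^n(1)$. The function $g(u):=\delta(P(u))$ is continuous by \eqref{lip}. It is also semialgebraic. Indeed, $U$ splits into finitely many semialgebraic sets according to which constraints are active at the vertices of $P(u)$. On each of these, the vertices are rational functions of $u$, and a fixed triangulation expresses the volume as a sum of absolute values of determinants.

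The function $g$ has a zero, since choosing $u_z=e_i/z_i$ for an index with $z_i\ne0$ gives $P(u)=[-1,1]^n$. The {\L}ojasiewicz inequality \cite[Cor.~2.6.7]{BCR} applies to a continuous semialgebraic function on a compact semialgebraic set. It provides $c'>0$ and $\alpha\in(0,1]$ such that every $u\in U$ is within distance $c'g(u)^\alpha$ of a zero $u'$ of $g$.

By separation, $B\subseteq P(u)$ for some $u\in U$. Then $g(u)\le\delta(B)$ and $\vol(P(u)\setminus B)\le2^n\delta(B)$. Applying \eqref{lip} to $P(u)$ and the extremal body $P(u')$ completes the proof.
\end{proof}

The next example uses the lattice of the tiling by cubes of two sizes; see \cite{Fuh}.

\begin{lemma}\label{lem:lower}
For $n\in\N$ and $0<a<1$, there is $B\in\cKo^n(1)$ with $\delta(B)\le a^n$ and $\dist(B)\ge2^{-n-2}a$.
\end{lemma}
\begin{proof}
Extend the coordinates of $y\in\R^n$ to all integer indices by $y_{i+n}=-y_i$. Put $\ell_i(y):=y_i-ay_{i-1}$ and
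\[
B:=\setcond{y\in\R^n}{|\ell_i(y)|\le1\text{ for }i=1,\dots,n}.
\]
The determinant of $\ell_1,\dots,\ell_n$ is $1+a^n$, so $\vol(B)=2^n/(1+a^n)$. For each non-zero $z\in\Z^n$, there is $i\in\Z$ with $z_{i-1}\le0<z_i$, and then $\ell_i(z)\ge1$. Hence $B\in\cKo^n(1)$ and $\delta(B)\le a^n$.

Let $E$ be extremal. Since $E+2\Z^n=\R^n$, the body $E$ contains a point $p$ whose coordinates are all odd integers. The same argument gives $\ell_i(p)\ge1+a$ for some $i$. The set $X:=\setcond{y\in B}{\ell_i(y)>1-a}$ has volume $\frac a2\vol(B)$, and each $y\in X\cap E$ satisfies $\frac12(y+p)\in E\setminus B$. Therefore
\[
2^{n-2}a\le\vol(X)\le\vol(B\setminus E)+2^n\vol(E\setminus B)\le2^n\vol(B\sd E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
(a): Let $\delta(C)\le t<\frac15$. By \eqref{tau}, Theorem~\ref{thm:main}(a) applies and yields $B$ and $E$. Replace the base $B$ by an extremal body $B^\ast$, keeping $\phi$ and $a$ in \eqref{lifting}. This gives a maximizer $E^\ast$ with $\vol(E\sd E^\ast)=2m\vol(B\sd B^\ast)$. Thus $\dist(C)\le t+\dist(B)$, which proves the upper bound.

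For the lower bound, let $B\in\cKo^{d-1}(1)$ with $\delta(B)\le t$. Then $C:=B\times[-m,m]$ lies in $\cKo^d(2m-1)$, and $\delta(C)=\delta(B)$. Every maximizer $E$ is a cylindrical $m$-lifting of an extremal body. If its axis is vertical, then $\pi(E)$ is extremal and $\vol(C\sd E)\ge2m\vol(B\sd\pi(E))$. Otherwise, the chords of $C$ parallel to the axis have lattice length at most $2$, because $B\in\cKo^{d-1}(1)$. In that case Lemma~\ref{lem:chords} gives $\vol(C\sd E)\ge\frac45m2^d$. Hence $\dist(C)\ge\min\{\dist(B),\frac45\}$.

(b): This follows from $\omega_{1,1}(t)=t$ and Lemmas~\ref{lem:plane}, \ref{lem:holder} and~\ref{lem:lower}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:rank} and its consequences}\label{sec:rank}

We first show that a multiple tiling whose collision vectors lie in a plane is a lifting of a tiling of that plane.

\begin{lemma}\label{lem:noholes}
Let $r\in\{1,2\}$ and $k\ge2$. Let $Q\in\cK^r$ be a polytope with $\mult(Q,x)\in\{0,k\}$ for almost all $x$. If the collision vectors of $\cT(Q)$ span $\R^r$, then $\cT(Q)$ is a $k$-fold tiling.
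\end{lemma}
\begin{proof}
Outside a null set, the values of the multiplicity function of an interval differ by at most one. This settles the case $r=1$.

Let $r=2$, and suppose that the multiplicity vanishes on a set of positive measure. Then it jumps from $0$ to $k$ across some segment $\sigma$. After shortening $\sigma$, there are $k$ members of $\cT(Q)$ that lie on the same side of $\sigma$ and contain it in an edge. These edges are lattice translates of one edge of $Q$, which therefore has a lattice direction and lattice length greater than $k-1$. After a unimodular transformation and a translation, we have $\pi(Q)=[0,h]$, $f_Q(0)>k-1$ and $\sigma\subseteq\{0\}\times\R$, with multiplicity $0$ to the left of $\sigma$. There is a non-vertical collision vector, so $h>1$.

For integers $0\le j\le h$, put $n_j(t):=|I_Q(j)\cap(t+\Z)|$. Put $n_h:=0$ if $h\notin\Z$, and let $n_\ast:=\sum_{0<j<h}n_j$. The following statements hold for almost all $t$. The multiplicity immediately to the right of $(0,t)$ is $n_0+n_\ast$, and immediately to the left it is $n_\ast+n_h$. Since $n_0\ge k-1\ge1$, the first sum equals $k$, and so $n_\ast\in\{0,1\}$.

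As $f_Q(1)>0$, we have $n_\ast=1$ on a set of positive measure, and there $n_h=k-1$. In particular, $h\in\Z$. Along $\sigma$ we have $n_h=0$. The values of $n_h$ differ by at most one, so $k=2$ and $n_h\in\{0,1\}$. Now $n_\ast+n_h\in\{0,2\}$ forces $n_h=n_\ast$. Integration over $[0,1]$ yields
\[
f_Q(1)\le\sum_{0<j<h}f_Q(j)=f_Q(h)\le1<f_Q(0).
\]
This contradicts the concavity of $f_Q$ on $[0,h]$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $K\in\cKo^d$, and let $\cT(K)$ be a $k$-fold tiling whose collision vectors span a space of dimension $r\in\{1,2\}$. Then $2K$ is a $D$-lifting of an extremal body, where $\cT(\frac12D)$ is a $k$-fold tiling of $\R^r$. In the coordinates of the lifting, the collision vectors of $\cT(K)$ are the vectors $(o,z)$, with $z$ a collision vector of $\cT(\frac12D)$.
\end{proposition}
\begin{proof}
Since there are collisions, $k\ge2$. We may assume that $r<d$ and that $Z$ spans $\{o\}\times\R^r$. Let $B$ be the projection of $K$ onto the first $d-r$ coordinates. For $y\in\intr B$, the section $K_y:=\setcond{x\in\R^r}{(y,x)\in K}$ is a polytope by (F3).

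If $x\in\intr{K_y}$, then $(y,x)\in\intr K$. So every member of $\cT(K)$ containing $(y,x)$ is a translate of $K$ by a vector in $\{o\}\times\Z^r$. It follows that $\mult(K_y,\cdot)\in\{0,k\}$ almost everywhere, and that $\vol(K_y)\le k$.

Let $Y$ be the set of those $y\in\intr B$ for which the collision vectors of $\cT(K_y)$ span $\R^r$. This set is open. It contains $o$, because $\pm\frac12z\in\intr K$ for $z\in Z$. For $y\in Y$, Lemma~\ref{lem:noholes} shows that $\cT(K_y)$ is a $k$-fold tiling, so $\vol(K_y)=k$. Conversely, suppose that $\vol(K_y)=k$. We have $\frac12(K_o+K_y)\subseteq K_{y/2}$ and $\vol(K_{y/2})\le k$. By the equality case of the Brunn--Minkowski inequality, $K_y$ is a translate of $K_o$, and so $y\in Y$. As $\vol(K_y)$ is continuous on $\intr B$, the set $Y$ is also closed in $\intr B$. Thus $Y=\intr B$.

We can now write $K_y=a(y)+K_o$. A non-empty compact set contains no non-trivial translate of itself, so the convexity of $K$ forces $a$ to be affine. Since $a(o)=o$, it is linear. Taking closures, we see that $2K$ is a $D$-lifting of $2B$ with $D=2K_o$.

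From $k=\vol(K)=k\vol(B)$ we get $\vol(B)=1$. Suppose that $2B$ has a non-zero interior lattice point. The section of $2K$ above this point is a translate of $2K_o$. Its interior contains a lattice point, because $K_o+\Z^r=\R^r$. This is a collision vector outside $\{o\}\times\R^r$, a contradiction. So $2B$ is extremal, and the description of the collision vectors follows.
\end{proof}

\begin{remark}\label{rem:four}
Lemma~\ref{lem:noholes} fails in dimension four. The vectors
\[
(1,1,1,0),\quad(1,-1,0,1),\quad(1,0,-1,-1),\quad(0,1,-1,1)
\]
are orthogonal and have squared length $3$. They generate a lattice $\Lambda$ of determinant $9$. Up to sign, they are its only non-zero vectors with entries in $\{0,\pm1\}$. Hence each point of $\{0,1\}^4$ is congruent modulo $\Lambda$ to at most one other. Each of the eight signed generators is a difference of two such points in exactly two ways, so all $16$ points are paired. Thus the $\Lambda$-translates of $[0,2]^4$ cover $\frac89$ of the space exactly twice and miss the rest, although their collision vectors span $\R^4$.
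\end{remark}

\begin{lemma}\label{lem:two}
Let $K\in\cKo^2$, and let $\cT(K)$ be a two-fold tiling whose collision vectors span $\R^2$. Then, up to a unimodular transformation, $2K=D_3(p,q)$ and $Z=\{\pm e_1,\pm e_2\}$.
\end{lemma}
\begin{proof}
The number $\mult(\intr K,o)$ is odd and at most $2$, while $\mult(K,o)\ge2$. So the boundary of $K$ contains a primitive lattice vector, which we may take to be $e_2$. Write $\pi(K)=[-h,h]$ and $I_K(y)=[-u(-y),u(y)]$, with $u$ concave and continuous. Then $f(y):=f_K(y)=u(y)+u(-y)$ and $f(0)=2$.

There is a non-vertical collision vector, so $h>\frac12$. The tiling property gives $\sum_{j\in\Z}f(y+j)=2$ for almost all $y$. Letting $y\to0$, we find $h\le1$. By continuity,
\[
f(y)=2\ \text{ for }|y|\le1-h,\qquad f(y)+f(y-1)=2\ \text{ for }1-h\le y\le h .
\]
Concave functions with a constant sum are affine. Hence $u$ is affine on each of $[-h,h-1]$, $[h-1,1-h]$ and $[1-h,h]$. Moreover, $f(h)=0$ and $f(\frac12)=1$.

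Choose $y\in(1-h,h)$ with $f(y)\notin\Z$. The intervals $I_K(y)$ and $I_K(y-1)$ together cover $\R/\Z$ exactly twice, apart from their endpoints. So the upper endpoint of $I_K(y)$ is congruent to a lower endpoint, which must be that of $I_K(y-1)$. This gives $2u(\frac12)=u(y)+u(1-y)\in\Z$.

After an integral shear, $u(\frac12)=u(-\frac12)=\frac12$. With $t:=u(h)$ we obtain $u(-h)=-t$, $u(1-h)=1-t$ and $u(h-1)=1+t$. The concavity of $u$ gives $|t|\le1-h$. Thus $2K=D_3(2h,2t)$. The vertical chords of this polygon above $0$ and $\pm1$ are $[-2,2]$ and $[-1,1]$, respectively, which determines $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $K:=\frac12C$ and $k:=m-r+1\ge2$.

(a): The inequality is Lemma~\ref{lem:rank}. For its optimality, let $Q:=[-1,1]^{d-1}\times[-k,k]$, fix $0<\eps<\frac1k$, and put
\[
C_\eta:=\conv\bigl((1-\eps)Q\cup\{\pm(1+\eta)e_1,\dots,\pm(1+\eta)e_{r-1}\}\bigr).
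\]
The lattice points of $C_0$ are $\pm e_1,\dots,\pm e_{r-1}$ and $je_d$ with $|j|<k$. For small $\eta>0$, the body $C_\eta$ has the same $2m-1$ lattice points, and all of them are interior. They span a space of dimension $r$, and $\vol(C_\eta)\ge(1-\eps)^dk2^d$.

Before treating (b) and (c), we note a consequence of equality in \eqref{rank}. By Lemma~\ref{lem:rank} and (F2), $\cT(K)$ is then a $k$-fold tiling, and $Z$ consists of $k+r-2$ pairs. Let $W$ be a proper subspace of the span of $Z$. Some full set has a difference outside $W$, so Lemma~\ref{lem:off} shows that
\begin{equation}\label{few}
W\text{ contains at most $r-1$ pairs of $Z$.}
\end{equation}

(b): The polygons $D_3(p,q)$, $D_4(t)$ and $D_5$ have areas $8$, $12$ and $16$. They have $5$, $7$ and $9$ interior lattice points, which span $\R^2$. A $D$-lifting of an extremal body has volume $2^{d-2}\vol(D)$, and its interior lattice points are those of its central copy of $D$. This proves sufficiency.

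Conversely, assume equality. By Proposition~\ref{prop:split}, we may assume $d=2$. The case $k=2$ is Lemma~\ref{lem:two}. Let $k\ge3$. By \eqref{few}, no full set has three collinear points. So (F1) gives $3k-3\le2k+1$, that is, $k\le4$. Note also that $\conv(A_x)$ contains no points of $x+\Z^2$ other than those of $A_x$.

\emph{The case $k=4$.} A full set has six pairs of points but only four differences up to sign, so it is the vertex set of a parallelogram. The sides of this parallelogram form a lattice basis. In suitable coordinates, we therefore have $Z\cup\{o\}=\{-1,0,1\}^2$. The sides $u,v$ of any full set satisfy $u,v,u\pm v\in Z$, so they have disjoint supports. Thus every full set is a translate of $\{0,1\}^2$.

Let $T:=\setcond{x}{x+[0,1]^2\subseteq K}$. Four translates of this convex set cover almost all of $K$, so $\vol(T)\ge1$. On the other hand, $T+[0,1]^2\subseteq K$ and $\vol(K)=4$. By the Brunn--Minkowski inequality and its equality case, $T$ is a translate of $[0,1]^2$. Hence $C=D_5$.

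\emph{The case $k=3$.} A full set is a translate of the vertex set of a unimodular triangle. We may assume that $Z=\{\pm z_1,\pm z_2,\pm z_3\}$ with $z_1=(1,0)$, $z_2=(-1,1)$ and $z_3=(0,-1)$. The vectors $w_i:=z_i-z_{i-1}$ are $(1,1)$, $(-2,1)$ and $(1,-2)$. They have sum $o$ and generate a lattice of determinant $3$.

The point $\frac12z_i$ is interior to $K$ and to $K+z_i$, and it lies in a third member $K+z$. Then both $z$ and $z-z_i$ belong to $Z$, so $z\in\{-z_{i+1},-z_{i+2}\}$. Hence $C$ contains $z_i-2z=\pm w_{i+2}$. As $w_1,w_2,w_3\notin Z$, these three points lie on the boundary of $C$. Supporting lines at them show that $C\subseteq H(s)$ for some $s\in[0,1]^3$. Since $\vol(C)=12$, Lemma~\ref{lem:hex} gives $C=H(s)$ and $\rho(s)=0$.

The point $2z_i=\frac23(w_i-w_{i+1})$ is not interior to $C$. At this point, the functions $\ell_i,\ell_{i+1},\ell_{i+2}$ take the values $\frac23(1+s_i)$, $\frac23(s_{i+1}-2)$ and $\frac23(1-2s_{i+2})$. Thus, for each $i$,
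\begin{equation}\label{either}
s_i\ge\tfrac12\quad\text{or}\quad s_{i+1}\le\tfrac12 .
\end{equation}
If all $s_i$ are at least $\frac12$, then $\rho(s)=0$ forces $s=(\frac12,\frac12,\frac12)$. Otherwise we may assume $s_1<\frac12$, because the cyclic permutation of the $z_i$ is unimodular. Then $s_2\le\frac12$ by \eqref{either}, and $\rho(s)=0$ gives $s_3>\frac12$. Using \eqref{either} again, we get $s_2=\frac12$.

In both cases, $s=(s_1,\frac12,1-s_1)$ with $0\le s_1\le\frac12$. Write $s_1=(1-2t)/(2-t)$ with $0\le t\le\frac12$. Then
\[
\ell_1(x)=\frac{(1-t)x_1+x_2}{2-t},\qquad\ell_2(x)=-\frac{x_1}2,\qquad\ell_3(x)=-\frac{tx_1+x_2}{2-t},
\]
and so $C=D_4(t)$.

(c): Assume equality, with $r\ge3$, and suppose that $k\ge3$. The differences of three points of a full set span a space of dimension $j\in\{1,2\}$ that contains at least $j+1$ pairs of $Z$. Adjoining $r-1-j$ suitable collision vectors gives a space of dimension $r-1$ that contains at least $r$ pairs. This contradicts \eqref{few}. Hence $k=2$ and $m=r+1$.

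Now $Z=\{\pm z_1,\dots,\pm z_r\}$ with $z_1,\dots,z_r$ linearly independent. So the graph on $\Z^d$ that joins points differing by a collision vector is bipartite. The two members of $\cT(K)$ containing a generic point belong to different colour classes. Thus each class is a tiling, and by (F4), $C$ is a linear image of an extremal body. Conversely, a partition into two tilings gives $\vol(K)=2$, which is equality when $m=r+1$.

For existence, let $D:=\setcond{x\in\R^r}{|x_i|+|x_j|\le2\text{ for }i\ne j}$. Its interior lattice points are $o,\pm e_1,\dots,\pm e_r$. It consists of the cube $[-1,1]^r$ and $2r$ pyramids of height $1$ over the facets of this cube, so $\vol(D)=2^{r+1}$. Therefore $[-1,1]^{d-r}\times D$ attains equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By (F3), we may assume $K\in\cKo^d$. Let $r:=\dim(Z)\ge1$. If $r=1$, then Proposition~\ref{prop:split} applies with $D=[-k,k]$ and gives the first alternative.

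Let $r\ge2$. Inequality \eqref{rank} for $C=2K$ reads
\begin{equation}\label{Nkr}
N\ge k+r-2,
\end{equation}
so $N\ge k$. If some full set is not collinear, then (F1) gives $2N+1\ge3k-3$. Otherwise there are two full sets on lines of different directions, and $N\ge2(k-1)$. In both cases, $N\ge\ceil{3k/2}-2$.

The bound is attained by $2K=[-1,1]^{d-2}\times D$, with $D=D_3(2,0)$ for $k=2$ and $D=G_k$ for $k\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rep}]
Let $\cT(K)$ be a $k$-fold tiling with $N\le3$ pairs of collision vectors. We may assume $K\in\cKo^d$ and $k\ge2$. It suffices to find a surjective homomorphism $\chi:\Z^d\to\Z/k\Z$ with no zero in $Z$. Indeed, the translates of $K$ by $\ker\chi$ then form a packing, which is a tiling by (F2). Let $r:=\dim(Z)$.

If $r=1$, we may assume $Z=\setcond{je_d}{0<|j|<k}$, and we take $\chi(x)=x_d$. If $r=2$, then $k\le3$ by \eqref{Nkr}. For $k=2$, Proposition~\ref{prop:split} and Lemma~\ref{lem:two} let us assume $Z=\{\pm e_1,\pm e_2\}$. For $k=3$, equality holds in \eqref{Nkr}, and Theorem~\ref{thm:rank}(b) lets us assume $Z=\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$. In both cases we take $\chi(x)=x_1-x_2$.

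If $r=3$, then $k=2$ and $Z=\{\pm z_1,\pm z_2,\pm z_3\}$ with linearly independent $z_i$. The linear system $\chi(z_1)=\chi(z_2)=\chi(z_3)=1$ over $\Z/2\Z$ is solvable unless one of $z_1$, $z_2$, $z_3$ and $z_1+z_2+z_3$ lies in $2\Z^d$. The three non-empty closed sets $K\cap((K+z_i)\cup(K-z_i))$ cover the connected set $K$, so two of them meet. After relabelling and changing signs, this gives $z_1+z_2\in2K$. Hence $\frac12(z_1+z_2+z_3)$ lies in $\intr{2K}$, and so does each $\frac12z_i$. None of these four points belongs to $Z\cup\{o\}$, so none is a lattice point. The system is therefore solvable, and $N^\ast\ge3$.

For the upper bound, we count the collisions of a five-fold octagonal tile. Such tiles were discovered by Yang and Zong \cite{YZ} and classified by Zong \cite{Zon}. Let $2K$ be the octagon with vertices
\[
\pm(1,\tfrac94),\qquad\pm(3,\tfrac74),\qquad\pm(3,-\tfrac14),\qquad\pm(1,-\tfrac74).
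\]
For $|y|<\frac12$, the interval $I_K(y)$ has length $2$. The intervals $I_K(y+1)$ and $I_K(y-1)+2$ meet only in an endpoint, and their union has length $3$. So $\cT(K)$ is a five-fold tiling. By (F4), it is not a replication. The vertical chords of $2K$ above $0$, $1$ and $2$ are $[-2,2]$, $[-\frac74,\frac94]$ and $[-1,2]$. Thus $2K$ has $3+2(4+2)=15$ interior lattice points, and $N=7$. This proves $N^\ast\le6$.
\end{proof}

\begin{thebibliography}{BCR98}

\bibitem[Ave18]{Ave}
G.~Averkov, \emph{Equality case in van der Corput's inequality and collisions in multiple lattice tilings}, arXiv:1803.02117, 2018.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[Cas97]{Cas}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1997.

\bibitem[FHU90]{FHU}
G.~A. Freiman, A.~Heppes, and B.~Uhrin, \emph{A lower estimation for the cardinality of finite difference sets in $\R^n$}, Number theory, Vol.~I (Budapest, 1987), Colloq. Math. Soc. J\'anos Bolyai, vol.~51, North-Holland, Amsterdam, 1990, pp.~125--139.

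\bibitem[FL21]{FL}
A.~Freyer and E.~Lucas, \emph{Interpolating between volume and lattice point enumerator with successive minima}, arXiv:2105.13090, 2021.

\bibitem[F\"uh22]{Fuh}
J.~F\"uhrer, \emph{Filling space with hypercubes of two sizes -- The pythagorean tiling in higher dimensions}, arXiv:2204.11529, 2022.

\bibitem[GH14]{GH}
B.~Gonz\'alez Merino and M.~Henze, \emph{A generalization of the discrete version of Minkowski's fundamental theorem}, arXiv:1412.3315, 2014.

\bibitem[GL87]{GL}
P.~M. Gruber and C.~G. Lekkerkerker, \emph{Geometry of numbers}, second ed., North-Holland, Amsterdam, 1987.

\bibitem[GRS12]{GRS}
N.~Gravin, S.~Robins, and D.~Shiryaev, \emph{Translational tilings by a polytope, with multiplicity}, Combinatorica \textbf{32} (2012), 629--649.

\bibitem[Gru07]{Gru}
P.~M. Gruber, \emph{Convex and discrete geometry}, Springer, Berlin, 2007.

\bibitem[MR22]{MR}
M.~Faleiros Martins and S.~Robins, \emph{Sharp inequalities for discrete and continuous multi-tiling, using the Bombieri--Siegel approach}, arXiv:2204.08606, 2022.

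\bibitem[Uhr81]{Uhr}
B.~Uhrin, \emph{On a generalization of Minkowski's convex body theorem}, J. Number Theory \textbf{13} (1981), 192--209.

\bibitem[WX26]{WX}
J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume and successive minima}, arXiv:2610.41125, 2026.

\bibitem[YZ17]{YZ}
Q.~Yang and C.~Zong, \emph{Multiple lattice tilings in Euclidean spaces}, arXiv:1710.05506, 2017.

\bibitem[Zon]{Zon}
C.~Zong, \emph{Characterization of the two-dimensional fivefold and sixfold lattice tiles}, J. Math. Soc. Japan.

\end{thebibliography}

\end{document}
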